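\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum Dynamics versus Langevin Dynamics\\
for Generalized Brownian Motion at Any Time and Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the quantal Brownian motion of a particle in a homogeneous environment can be reproduced by some classical Langevin equation. For the Caldeira-Leggett model it can. We prove that it cannot if the environment is smooth in space and time and its correlations decay with distance. This holds at every time $t>0$, at any temperature and any coupling strength, for oscillator baths, for quenched disorder and for bounded non-Gaussian environments. The Wigner propagator has a negative weight that is at least the scattering probability, and every sufficiently narrow Gaussian packet acquires a negative Wigner function. In Cohen's model of diffusion, localization and dissipation these lower bounds remain of order unity at long times and at high temperatures.
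\end{abstract}

\maketitle

A classical Brownian particle in 1-D obeys a Langevin equation
\begin{equation}\label{lang}
m\ddot x+\eta\dot x={\cal F},
\end{equation}
with mass $m$, friction coefficient $\eta$ and random force ${\cal F}$. Its quantal counterpart is described by the Wigner function $W_t(R,p)$ of the reduced density matrix, which evolves with a propagator ${\cal K}(R,p|R_0,P)$. By a {\em Langevin description} we mean any classical stochastic dynamics of position and momentum that takes $W_0$ into $W_t$. The friction may have memory, and the force may be colored, non-Gaussian, position dependent and $\hbar$ dependent. Whatever its details, such a dynamics takes probability distributions into probability distributions. We therefore study the total weight ${\cal N}$ of the negative part of ${\cal K}$, and of $W_t$.

Three questions arise:
{\em (a)} Does a particle in a disordered environment have a Langevin description?
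{\em (b)} If not, does the failure show up for an initial state whose Wigner function is positive?
{\em (c)} Does it fade away at long times or at high temperatures?
This letter answers all three, without a Markovian or a weak-coupling approximation.

For a {\em spatially uniform} force the situation is well understood. The Caldeira-Leggett (CL) model \cite{FV,CL} is equivalent to (\ref{lang}) with colored noise \cite{AH,cohen}, and this equivalence has recently been established for correlated equilibrium preparations \cite{KP}. Under a uniform white force every Wigner function becomes nonnegative after a finite time \cite{DK}.

For a {\em disordered} environment less is known. Cohen introduced a model of diffusion, localization and dissipation (DLD), in which the potential has a finite correlation length $\ell$ \cite{dld}. He argued in \cite{cohen} that it has non-stochastic effects which persist at high temperatures, and question (a) is taken from that letter. His argument compares the quantal influence functional with its classical limit. This leaves room for a different Langevin equation, and sometimes there is one. With white noise and without friction the model is equivalent to random momentum kicks that arrive at a constant rate \cite{kicks}, so its dephasing factor has a stochastic explanation. Recent studies of Wigner positivity treat time-local generators: the Wigner-Moyal generator is compared with Fokker-Planck generators in \cite{LP}, and a potential combined with memoryless collisions is analyzed in \cite{LSF}. Hudson's theorem \cite{hudson} does not settle the matter, because the reduced state is mixed. We are not aware of a previous answer to (a)--(c) for the exact dynamics with memory.

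We set $\hbar=1$. The environment has commuting generators $L$ and $\Pi$ of time and space translations. Its state is a unit vector $\Omega$ with $L\Omega=\Pi\Omega=0$. A thermal state or a disorder ensemble is brought to this form by purification. The Hamiltonian is
\begin{equation}\label{ham}
{\cal H}=\frac{p^2}{2m}+L+{\cal U}(x,0),\qquad
{\cal U}(x,\tau)=e^{i(L\tau-\Pi x)}\,U\,e^{-i(L\tau-\Pi x)},
\end{equation}
where $U$ is the potential at the origin. As in \cite{FV,cohen}, the initial state is factorized. The correlation function of the potential is
\begin{equation}\label{mu}
\langle{\cal U}(x,\tau)\,{\cal U}(0,0)\rangle=\int e^{iqx-i\omega\tau}\,d\mu(q,\omega),
\qquad U_0^2=\int d\mu ,
\end{equation}
where $\mu$ is the spectral measure of $(\Pi,L)$ in the vector $U\Omega$. We assume that $0<U_0<\infty$, and that {\em $\mu$ gives no weight to the line $q=0$}. The latter holds whenever the equal-time correlation tends to zero at large distances. We allow two types of environment.

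{\em (I) Oscillator baths.} Here $\Omega$ is the vacuum of the Fock space over $L^2(\mu)$, the operators $\Pi$ and $L$ add up the $q$ and $\omega$ of the quanta, and $U=a(1)+a^\dagger(1)$ is the field operator of the constant function. We require $\int(q^4+\omega^2)\,d\mu<\infty$. By Wick's theorem this represents any centered Gaussian environment with the correlation function (\ref{mu}).

{\em (II) Bounded environments.} Here the statistics is arbitrary, and $U$, $[L,U]$, $[\Pi,U]$ and $[\Pi,[\Pi,U]]$ are bounded. In other words, the potential is bounded together with one time derivative and two space derivatives. Examples are smooth bounded random potentials, and interacting spin chains, chaotic or not, with a smooth local coupling and a uniformly random lattice offset.

The DLD model is of type I. Its spatial correlation is $w(x)=\ell^2e^{-x^2/2\ell^2}$, and with ohmic friction
\begin{equation}\label{dld}
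d\mu=\tilde w(q)\,\frac{dq}{2\pi}\;
\frac{\eta\,\omega\,e^{-|\omega|\tau_c}}{1-e^{-\omega/k_BT}}\,\frac{d\omega}{\pi},
\end{equation}
where $\tilde w$ is the Fourier transform of $w$, $T\ge0$, and $\tau_c>0$ is a cutoff time. For quenched disorder the frequency factor is replaced by a point mass at $\omega=0$.

The total momentum $P=p+\Pi$ is conserved. Conjugation with $e^{i\Pi x}$ \cite{LLP} turns ${\cal H}$ into $P^2/2m+H_v$, where
\begin{equation}\label{Hv}
H_v=h-v\Pi+U,\qquad h=L+\frac{\Pi^2}{2m},\qquad v=\frac Pm .
\end{equation}
Write $G_v(s)=e^{-isH_v}$. Fix a time $t>0$ and define
\begin{equation}\label{OmP}
\Omega_P=e^{it(h-v\Pi)}\,G_v(t)\,\Omega,\qquad g(P)=\langle\Omega,\Omega_P\rangle .
\end{equation}
Let $S(P)$ be the squared norm of the projection of $\Omega_P$ on the kernel of $\Pi$. It is the probability that a particle launched with momentum $P$ has exactly this momentum at time $t$. Thus $1-S$ is the {\em scattering probability}. Since $|g|^2\le S$, we have $|1-g|\ge(1-S)/2$. The following statements hold {\em for every environment of type I or II, and for every $t>0$}.

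{\em (A) There is no time at which scattering is absent: $S(P)<1$ on an unbounded open set of momenta.}

{\em (B) If ${\cal K}(\cdot|R_0,P)$ is a finite signed measure, it gives weight exactly $1$ to the free-flight point $(R_0+Pt/m,\,P)$, and
\begin{equation}\label{B}
{\cal N}[{\cal K}]\ \ge\ 1-S(P).
\end{equation}
In particular ${\cal K}$ is not a probability kernel. For type I it is always a finite measure, and (\ref{B}) is sharp at short times: both sides equal $U_0^2t^2\,[1+o(1)]$.}

{\em (C) Every sufficiently narrow Gaussian packet has negative Wigner values at time $t$. For the minimal-uncertainty packet at rest with momentum spread $\Lambda$,
\begin{equation}\label{C}
\liminf_{\Lambda\to\infty}\ {\cal N}[W_t]\ \ge\ \frac{\sqrt2}{\pi}\,\sup_P|1-g(P)|\ >\ 0 .
\end{equation}}

{\em (D) For every $P$ and $\varepsilon>0$ there is an initial state with $W_0\ge0$ such that
\begin{equation}\label{D}
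\pi\,W_t(Pt/m,\,P)\ \le\ -\tfrac12\,[1-S(P)]+\varepsilon .
\end{equation}}

Recall that $|\pi W|\le1$ for any state. For the DLD model, ohmic or quenched, we can also determine how large these bounds become.

{\em (E) Let $v_*=\sqrt{2\pi}\,\ell\,U_0^2\,t$. Send $v_*$ to infinity by increasing $t$, or $T$, or both, with the other parameters fixed. Then for every $\theta>0$
\begin{equation}\label{E}
S(mv_*/\theta)\ \longrightarrow\ e^{-\theta}.
\end{equation}
Hence, with the best choice of $P$, the bounds in (\ref{B}) and (\ref{D}) tend to $1$ and to $-\frac12+\varepsilon$, and the bound in (\ref{C}) is at least $\sqrt2/\pi-o(1)$.}

We now derive (B)--(D). The Appendix contains the estimates on the Dyson series, the last sentence of (B), and the proofs of (A) and (E). Below, $c$ denotes constants that do not depend on $v$ or on $\Lambda$.

The starting point is that {\em a fast particle leaves the environment undisturbed}:
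\begin{equation}\label{fast}
\|\Omega_P-\Omega\|\longrightarrow0\qquad\mbox{as }|P|\to\infty .
\end{equation}
This is the analog of the high-velocity limit of scattering theory \cite{EW}. To prove it, let $V(t,s)$ be the unitary propagator generated by $U_v(s)=e^{is(h-v\Pi)}Ue^{-is(h-v\Pi)}$, so that $\Omega_P=V(t,0)\Omega$. Put $A(s)=\int_0^sU_v(s')\Omega\,ds'$. An integration by parts gives
\begin{equation}
\Omega_P-\Omega=-iA(t)-\int_0^tV(t,s)\,U_v(s)A(s)\,ds .
\end{equation}
Either $U$ is bounded or $A(s)$ is a one-quantum vector. In both cases $\|\Omega_P-\Omega\|\le(1+ct)\sup_{s\le t}\|A(s)\|$. By the spectral theorem,
\begin{equation}\label{f}
\|A(s)\|^2=\int|f_s|^2d\mu,\qquad
f_s=\frac{e^{-is\Delta}-1}{\Delta},\qquad
\Delta=\omega+\frac{q^2}{2m}-qv .
\end{equation}
Now $|f_s|\le\min(t,2/|\Delta|)$, which tends to zero as $|v|\to\infty$ for every $q\ne0$. Dominated convergence gives (\ref{fast}). It follows that $g(P)\to1$ as $|P|\to\infty$.

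It is convenient to remove the free motion from now on. This amounts to the shear $R\mapsto R-pt/m$, which changes neither the values of a Wigner function nor ${\cal N}$. An initial wavefunction $\psi(P)$ then evolves into
\begin{equation}\label{Psi}
\Psi=e^{-i\Pi x}\int dP\,\psi(P)\,|P\rangle\otimes\Omega_P .
\end{equation}
The phase-space function $e^{-ikR}\varphi(p)$ is the Weyl symbol of $e^{-ikx/2}\varphi(p)e^{-ikx/2}$. The expectation of this operator in $\Psi$ is
\[
\int dP\ \psi(P+k/2)\,\psi(P-k/2)^*\,
\langle\Omega_{P-k/2},\,\varphi(P-\Pi)\,\Omega_{P+k/2}\rangle .
\]
The product of the two wavefunctions equals $\int W_0(R_0,P)e^{-ikR_0}dR_0$. The propagator is therefore given by
\begin{equation}\label{K}
\int e^{-ikX}\varphi(p)\,d{\cal K}
=\langle\Omega_{P-k/2},\,\varphi(P-\Pi)\,\Omega_{P+k/2}\rangle ,
\end{equation}
where $X=R-R_0-pt/m$ in terms of the original coordinates.

{\em The negative weight of the propagator} follows from two evaluations of (\ref{K}). Suppose that ${\cal K}$ is a finite measure, and let $\varphi$ be bounded and continuous. By (\ref{fast}) the right-hand side tends to $\varphi(P)$ as $|k|\to\infty$. The average of the left-hand side over $|k|\le k_0$ tends to $\int_{X=0}\varphi\,d{\cal K}$ as $k_0\to\infty$. Hence the restriction of ${\cal K}$ to the line $X=0$ is a unit point mass at $p=P$. On the other hand, $k=0$ shows that the whole line $p=P$ has weight $S(P)$. The set $\{p=P,\ X\ne0\}$ must then have weight $S(P)-1$. This proves (\ref{B}).

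The mechanism is simple. The interference fringes of two fast components $P\pm k/2$ sit at the momentum $P$, and they survive because neither component is scattered. A population at the same momentum $P$ is scattered. A stochastic dynamics has to treat the two alike.

{\em A direct test} of this mechanism proves (D). Let $\psi$ be a minimal-uncertainty Gaussian centered at $(0,P)$, with momentum spread $\delta$ and Wigner function $W$. Take
\begin{equation}\label{state}
\rho_0=\frac{2|\psi\rangle\langle\psi|+|\chi\rangle\langle\chi|}{2+\|\chi\|^2},
\qquad \chi=(e^{i\Lambda x}-e^{-i\Lambda x})\,\psi .
\end{equation}
Mixing is a known way to hide negative fringes \cite{BW}. Here $W_0$ is proportional to
\[
W(R,p-\Lambda)+W(R,p+\Lambda)+2(1-\cos2\Lambda R)\,W(R,p)\ \ge\ 0 .
\]
The quantity in (\ref{D}) is the expectation of the parity about $(0,P)$ \cite{royer}, in the picture without free motion. The vector $\chi$ is odd under this parity. As $\Lambda\to\infty$ we have $\|\chi\|^2\to2$, and by (\ref{fast}) the evolved $\chi$ approaches $\chi\otimes\Omega$ in norm. It therefore contributes $-\frac12$.

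For the other term let $\delta\to0$. Since $\Omega_P$ is continuous in $P$, the state (\ref{Psi}) approaches $e^{-i\Pi x}\psi\otimes\Omega_P$ in norm. The parity of the latter is $\langle\Omega_P,e^{-\Pi^2/2\delta^2}\Omega_P\rangle$, which tends to $S(P)$. This term contributes $\frac12S(P)$. Choosing first $\delta$ small and then $\Lambda$ large gives (\ref{D}). The parity has unit norm, so $\rho_t$ is at trace-norm distance at least $\frac12(1-S)-\varepsilon$ from {\em every} state with a nonnegative Wigner function.

{\em A single Gaussian packet} contains both fast and slow components, and this leads to (C). Take
\[
\psi(P)=\Lambda^{-1/2}a(P/\Lambda),\qquad a(u)=(2\pi)^{-1/4}e^{-u^2/4}.
\]
Write $\Psi=\psi\otimes\Omega+\Xi$, and regard $\Xi$ as a vector-valued function of the particle momentum $p$. Put $\gamma=g-1$, which is continuous and vanishes at infinity. By (\ref{Psi}), $\langle\Omega,\Xi(p)\rangle=\psi(p)\gamma(p)$. The reduced density matrix is therefore
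\begin{equation}\label{rho}
\rho(p_+,p_-)=\psi(p_+)\psi(p_-)\,[1+\gamma(p_+)+\gamma(p_-)^*]
+\langle\Xi(p_-),\Xi(p_+)\rangle .
\end{equation}
Let $\sigma(p)=\|\Xi(p)\|^2$. As $\Lambda\to\infty$,
\begin{equation}\label{sig}
\|\Xi\|^2=\int\sigma\,dp=\int\psi^2\,\|\Omega_P-\Omega\|^2dP\to0,
\qquad
\int\frac{\sigma\,dp}{1+p^2}\le\frac c\Lambda .
\end{equation}
The first statement follows from (\ref{fast}). The second follows from
$[1+(P-\Pi)^2]^{-1}\le2(1+\Pi^2)/(1+P^2)$, from $\psi^2\le1/\Lambda$, and from $\sup_P\|\Pi\Omega_P\|<\infty$, which is part of (\ref{dy}) below.

Fix a momentum $P_1$. We test $W_t$ against
\begin{equation}
b(R,p)=\alpha(p/\Lambda)\,\beta(R)\,B\big(2(p-P_1)R\big).
\end{equation}
Here $\alpha$ is the indicator of $[-u_0,u_0]$, and $B(\vartheta)=\sum_nB_ne^{-in\vartheta}$ is a trigonometric polynomial with values in $[0,1]$. The remaining factor is
\[
\beta(R)=e^{-\epsilon R^2}-e^{-R^2/\epsilon}=\int\hat\beta(k)\,e^{-ikR}dk,\qquad 0<\epsilon<1 .
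\]
Since $0\le b\le1$, we have $-{\cal N}[W_t]\le\int bW_t=\sum_nB_nI_n$, where
\begin{equation}\label{In}
I_n=\int dk\,\hat\beta(k)\int dp\,\alpha(p/\Lambda)\,\rho(p_+,p_-),\qquad
p_\pm=p\pm\big[n(p-P_1)+k/2\big],
\end{equation}
and $I_{-n}=I_n^*$.

The last term of (\ref{rho}) is bounded by $[\sigma(p_+)\sigma(p_-)]^{1/2}$, and it drops out in the limit. Indeed, for $|n|\ne1$ the Cauchy-Schwarz inequality bounds its contribution by $\|\hat\beta\|_1\|\Xi\|^2|1-n^2|^{-1/2}$. For $n=1$ we have $p_-=P_1-k/2$, which does not depend on $p$. The $p$ integral of $\alpha\,\sigma(p_+)^{1/2}$ is at most $c\Lambda^{1/2}\|\Xi\|$. The $k$ integral of $|\hat\beta|\,\sigma(p_-)^{1/2}$ is at most $c\Lambda^{-1/2}$, by Cauchy-Schwarz and (\ref{sig}). The product tends to zero.

In the first term of (\ref{rho}) substitute $p=\Lambda u$ and use dominated convergence. For $|n|\ne1$ both $p_+$ and $p_-$ go to infinity, so the bracket tends to $1$. Then $I_n\to0$, because $\int\hat\beta=\beta(0)=0$. For $n=1$ the momentum $p_-$ stays finite, and
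\begin{equation}\label{I1}
I_1\ \longrightarrow\ I=\int_{-u_0}^{u_0}a(2u)\,a(0)\,du\ \int\hat\beta(k)\,\gamma(P_1-k/2)^*\,dk .
\end{equation}
Shifting the argument of $B$ makes $B_1I$ real and nonpositive. Thus $\liminf{\cal N}[W_t]\ge2|B_1||I|$.

It remains to choose the test function. Fej\'er means of the indicator of a half circle give $|B_1|\to1/\pi$. The first integral in (\ref{I1}) tends to $1/\sqrt2$ as $u_0\to\infty$. The function $\hat\beta$ is a narrow normalized Gaussian minus a wide one, so the second integral tends to $\gamma(P_1)^*$ as $\epsilon\to0$. Since $P_1$ was arbitrary, this proves the first inequality in (\ref{C}). The second is (A). Note that by (\ref{sig}) the state in (C) is close in trace norm to a freely moving packet. The negativity in (D) is the one that is robust against small errors in the state.

Finally, we return to the two cases in which a Langevin description does exist. In the CL model ($\ell=\infty$) a fast particle feels the same noise as a slow one. The same is true for white noise without friction. In both cases $U_0$ is infinite and (\ref{fast}) fails. So neither the decay in space nor the smoothness in time can simply be dropped from our assumptions. Our results show that these two limits are singular: {\em for any finite $\ell$ and any $\tau_c>0$, the DLD model has no Langevin description at any time or temperature}. This establishes the claim of \cite{cohen} for the Hamiltonian model, against all Langevin equations, and extends it to non-Gaussian environments. For quenched disorder the obstruction is present at arbitrarily short times, so it does not rely on localization.

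The scope of these results is as follows. They concern 1-D motion with a factorized preparation and no confining potential. We have not treated baths of infinite variance, such as one with a Drude cutoff, or a CL force superposed on the disorder. The test states contain components that are fast enough for (\ref{fast}) to apply, which in the regime of (E) means faster than $v_*$. An approximate classical description of slow, smooth states is not excluded.

{\em Appendix} -- We first collect the facts about the Dyson series. For type I, each of $U$, $[L,U]$, $[\Pi,U]$ and $[\Pi,[\Pi,U]]$ changes the number of quanta by one. Each has norm at most $c\sqrt{N+1}$ on vectors with at most $N$ quanta. For type II the same bound holds if every vector is assigned $N=0$. Expand $G_v(s)$ around $e^{-is(h-v\Pi)}$, which preserves $N$. On a vector with finitely many quanta the $n$th term is $O\big((cs)^n/\sqrt{n!}\,\big)$, uniformly in $v$. The series defines the unitary group $G_v(s)$, and it is strongly continuous in $s$ and $v$. In particular $\Omega_P$ and $S(P)$ are continuous in $P$.

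Commuting $L$, $\Pi$ or $\Pi^2$ to the right through the $n$th term produces at most $(n+1)^2$ terms of the same kind. Hence, for $\zeta$ with at most one quantum, uniformly in $v$ and in $s\le t$,
\begin{equation}\label{dy}
\begin{split}
\|\Pi\,G_v(s)\zeta\|&\le c\,(\|\zeta\|+\|\Pi\zeta\|),\\
\|h\,G_v(s)\zeta\|+\|U G_v(s)\zeta\|&\le c\,(\|\zeta\|+\|L\zeta\|+\|\Pi^2\zeta\|).
\end{split}
\end{equation}
When the second right-hand side is finite, the generator acts on $G_v(s)\zeta$ as the sum (\ref{Hv}). Duhamel's formula then gives
\begin{equation}\label{duh}
G_{v+\delta}(s)\zeta-G_v(s)\zeta=i\delta\int_0^sG_{v+\delta}(s-s')\,\Pi\,G_v(s')\zeta\,ds' .
\end{equation}
By the first line of (\ref{dy}), this formula extends to all $\zeta$ with at most one quantum in the domain of $\Pi$.

Next we complete (B) for type I. Expand both vectors in (\ref{K}) and apply Wick's theorem. A term with $n$ contractions is an integral over $2n$ times and over $\mu^{\otimes n}$. The velocities $(P\pm k/2)/m$ enter only through phases that are linear in $k$. The integrand is therefore $e^{-ikX}\varphi(p)$, at some real $X$ and $p$, times a phase that depends on neither $k$ nor $\varphi$. The time domains have total volume $(2t)^{2n}/(2n)!$, and there are $(2n-1)!!$ pairings. So ${\cal K}$ is a finite measure, and its total variation satisfies
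\begin{equation}
1+2{\cal N}[{\cal K}]\ \le\ \sum_n\frac{(2t)^{2n}}{(2n)!}\,(2n-1)!!\;U_0^{2n}\ =\ e^{2U_0^2t^2}.
\end{equation}
Also $\Omega_P=\Omega-itU\Omega+o(t)$, and $U\Omega$ is orthogonal to the kernel of $\Pi$. Thus $1-S=U_0^2t^2[1+o(1)]$, and the upper and lower bounds on ${\cal N}[{\cal K}]$ agree as $t\to0$.

To prove (A), suppose that $S(P)=1$ for all sufficiently large $P$. Then $G_v(t)\Omega$ lies in the kernel of $\Pi$. It equals $e^{-itL}\Omega_P$, which tends to $\Omega$ by (\ref{fast}). Let $\xi=U\Omega=H_v\Omega$. Since $H_v$ commutes with $G_v(t)$,
\[
G_v(t)\,\xi=(L+U)\,G_v(t)\,\Omega .
\]
The vector $LG_v(t)\Omega$ lies in the kernel of $\Pi$, and $\xi$ is orthogonal to this kernel. Therefore
\[
\langle\xi,G_v(t)\xi\rangle=\langle U\xi,G_v(t)\Omega\rangle\ \longrightarrow\ \|\xi\|^2 .
\]
Since $G_v(t)$ is unitary, $G_v(t)\xi\to\xi$ in norm as $v\to\infty$.

We show that $G_v(t)\xi$ cannot converge. Conservation of $H_v$ reads
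\[
v\,\big[\Pi\,G_v(s)\xi-G_v(s)\Pi\xi\big]=(h+U)\,G_v(s)\xi-G_v(s)(h+U)\xi .
\]
The right-hand side is bounded by (\ref{dy}), so $\Pi G_v(s)\xi=G_v(s)\Pi\xi+O(1/v)$. Formula (\ref{duh}) with $\zeta=\Pi\xi$ gives $G_v(s)\Pi\xi=G_{v+\delta}(s)\Pi\xi+O(\delta)$, uniformly in $v$. Insert these two relations into (\ref{duh}) with $\zeta=\xi$:
\begin{equation}
G_{v+\delta}(t)\xi-G_v(t)\xi=i\delta t\,G_{v+\delta}(t)\,\Pi\xi+O(\delta^2)+O(\delta/v).
\end{equation}
Letting $v\to\infty$ at fixed $\delta>0$ yields $t\|\Pi\xi\|\le c\delta$. Hence $\Pi\xi=0$. This is impossible, because $\xi$ is nonzero and orthogonal to the kernel of $\Pi$. The set where $S<1$ is thus unbounded, and it is open by continuity.

It remains to prove (E). In the DLD model $q$ has a density, so the kernel of $\Pi$ is spanned by $\Omega$ and $S=|g|^2$. We compare $H_v$ with the independent-boson Hamiltonian $H_v^0=\sum_i\Delta_i+U$, where the sum runs over the quanta and $\Delta$ is defined in (\ref{f}). The difference is
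\[
H_v-H_v^0=\frac1{2m}\sum_{i\ne j}q_iq_j .
\]
Up to a phase, $e^{-isH_v^0}\Omega$ is the coherent state with amplitude $f_s$ \cite{mahan}. Its quanta form a Poisson process of intensity $|f_s|^2d\mu$. Put $\kappa_j(s)=\int q^j|f_s|^2d\mu$. The vacuum probability is $e^{-\kappa_0}$. The mean square of $\sum_{i\ne j}q_iq_j$ is
\[
\kappa_1^4+4\kappa_1^2\kappa_2+2\kappa_2^2\ \le\ (\kappa_0+2)^2\kappa_2^2 ,
\]
where we used $\kappa_1^2\le\kappa_0\kappa_2$. Duhamel's formula now gives, at any coupling,
\begin{equation}\label{ib}
\big|\sqrt{S(mv)}-e^{-\kappa_0(t)/2}\big|\ \le\ \frac t{2m}\,\sup_{s\le t}\,[\kappa_0(s)+2]\,\kappa_2(s).
\end{equation}

Write $d\mu=U_0^2\,\varrho(q)\,dq\,d\nu(\omega)$, where $\varrho(q)=\ell e^{-q^2\ell^2/2}/\sqrt{2\pi}$ and $\nu$ is a probability measure. Then $v_*=2\pi\varrho(0)U_0^2t$. Apply $\max(1,1/y)\le\coth y\le1+1/y$ to (\ref{dld}). It shows that $U_0$ is bounded below and that $\overline{\omega^2}=\int\omega^2d\nu$ is bounded above, uniformly in $T$. Take $v=v_*/\theta\to\infty$. Both $t$ and $U_0^2t$ are then $O(v)$. Since $|f_s|\le t$, the region $|q|>mv/2$ contributes to $\kappa_0$ and $\kappa_2$ less than any power of $1/v$.

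In the region $|q|\le mv/2$ we have $|\partial_q\Delta|\ge v/2$, and $\int|f_s|^2d\Delta=2\pi s$ over the real line. For each $\omega$ the integral of $U_0^2\varrho|f_s|^2$ over this region is therefore at most $2\theta$. In the same region $|\omega-\Delta|\ge\frac34|q|v$, so $q^2\le4(\omega^2+\Delta^2)/v^2$. Using $\Delta^2|f_s|^2\le4$ we get, up to the negligible tail,
\[
\kappa_0\le2\theta,\qquad
\kappa_2\le\frac4{v^2}\big(2\theta\,\overline{\omega^2}+4U_0^2\big).
\]
The right-hand side of (\ref{ib}) is thus $O(1/v)$.

To evaluate $\kappa_0(t)$, substitute $y=t\Delta$ at fixed $\omega$. The $q$ integral becomes
\[
U_0^2\,t\int dy\ \frac{\varrho(q)}{v-q/m}\ \frac{4\sin^2(y/2)}{y^2}.
\]
For $|\omega|\le\sqrt v$ the range of $y$ expands to the whole line, and at fixed $y$ we have $q\to0$ uniformly in $\omega$. By dominated convergence the integral tends to $v_*/v=\theta$, uniformly in these $\omega$. The remaining frequencies have $\nu$-measure at most $\overline{\omega^2}/v$. Hence $\kappa_0(t)\to\theta$, and (\ref{ib}) gives (\ref{E}). Taking $\theta$ large gives the last sentence of (E).

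\end{document}
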